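\documentclass[a4paper,12pt]{article}
\usepackage[text={6.8in,9.3in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\setlist{parsep=0ex,topsep=1ex}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
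\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\aff}{aff}

\title{Convex invariant sets and strict positivity of densities\\
for degenerate systems of stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
\begin{minipage}{5.4in}
\footnotesize\textbf{Abstract:}
We consider systems of stochastic (fractional) heat equations on the line, driven by space-time white noises along arbitrary smooth vector fields with bounded derivatives. We prove that the solution has full support and everywhere positive joint densities, for all initial measures, if and only if no proper affine subspace is tangent to all the vector fields. No ellipticity or bracket condition is involved. When such subspaces exist, the state space is replaced by a convex set $K$ whose faces are tangent to the vector fields. For every choice of vector fields and every constant initial value, the support of the solution at a fixed time is $C(\R;K)$, and its law at $d$ points is equivalent to Lebesgue measure on $K^d$. For the fractional equation the density is smooth, and it is positive exactly on the relative interior of $K^d$. For the Laplacian it can be unbounded.
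\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

This paper is about the support, and the positivity of the densities, of the $\R^m$-valued solution to the system
\begin{equation}\label{E:SHE}
\begin{cases}
\displaystyle\Big(\frac{\partial}{\partial t}-\calL\Big)u(t,x)=\sum_{j=1}^q\sigma_j(u(t,x))\,\dot W^j(t,x),& t>0,\ x\in\R,\\
u(0,\cdot)=\mu .
\end{cases}
\end{equation}
Here $\calL$ is the Riesz--Feller operator of order $\alpha$ and skewness $\delta$, acting on each component. We assume that either $\alpha=2$ and $\delta=0$, so that $\calL=\partial_x^2$, or
\[
1<\alpha<2\quad\text{and}\quad|\delta|<2-\alpha .
\]
The fundamental solution is denoted by $G$, and $P_t\mu=G(t,\cdot)*\mu$. The $\dot W^j$ are independent space-time white noises, and \eqref{E:SHE} is understood in the mild It\^o--Walsh sense. The vector fields $\sigma_j:\R^m\to\R^m$ are smooth, with bounded derivatives of all positive orders. They form the columns of a matrix $\sigma$, which may be unbounded and may have any rank. The initial condition belongs to the class $\calM$ of $\R^m$-valued Radon measures such that
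\[
\sup_{x\in\R}|\mu|([x,x+1])<\infty .
\]
This class contains bounded functions and Dirac masses. For $t>0$ and $x_1<\dots<x_d$ we put
\[
\bu=(u(t,x_1),\dots,u(t,x_d))\in(\R^m)^d .
\]
The space $C(\R;\R^m)$ carries the topology of locally uniform convergence.

Let us review what is known. Suppose first that $m=q=1$, and write $\rho=\sigma_1$. Existence and smoothness of the one-point density for degenerate $\rho$ go back to Pardoux and Zhang \cite{PZ} and to Mueller and Nualart \cite{MN}. Bally and Pardoux \cite{BP} proved that the joint density is positive at the points of $\{\rho\ne0\}^d$ which lie in the interior of the support. Chen, Hu and Nualart \cite{CHN} extended this to the fractional equation, to unbounded $\rho$ and to measure-valued data, and Chen and Huang \cite{CH} treated colored noise in higher dimensions. These positivity theorems leave the support undetermined. One-point density bounds for the parabolic Anderson model are given in \cite{HL}.

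For systems, the published positivity results that we know require $\sigma_1,\dots,\sigma_q$ to span $\R^m$, either uniformly \cite{DKN} or at the point under consideration \cite{EN}. They are therefore void when $q<m$. The H\"ormander theorem of \cite{GH} concerns equations driven by finitely many Brownian motions. Support theorems of Stroock--Varadhan type were proved by Bally, Millet and Sanz-Sol\'e \cite{BMS} for the scalar heat equation, and by Chouk and Friz \cite{CF} and Hairer and Sch\"onbauer \cite{HS} for singular equations. They describe the support through a controlled PDE. When the noise is degenerate, one still has to find the reachable set of that PDE.

Our aim is to identify the support and the set where the density is positive, with no nondegeneracy assumption. For diffusions, such questions are governed by Lie brackets through the Chow--Rashevskii theorem. For \eqref{E:SHE} they are governed by the following notion.

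\begin{definition}
A nonempty closed convex set $K\subseteq\R^m$ is \emph{invariant} if for every $y\in K$ and every $j$ there is $r>0$ such that $y\pm r\sigma_j(y)\in K$. In other words, the $\sigma_j$ are tangent to every face of $K$.
\end{definition}

An affine subspace is invariant when all $\sigma_j$ are parallel to it at each of its points. Single points count as affine subspaces, and the invariant ones are the common zeros of the $\sigma_j$. Our first result is a necessary and sufficient condition.

\begin{theorem}\label{T:IFF}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] No proper affine subspace of $\R^m$ is invariant.
\item[(b)] For all $\mu\in\calM$, $t>0$ and $x\in\R$, the law of $u(t,x)$ is absolutely continuous.
\item[(c)] For all $\mu\in\calM$ and $t>0$, the support of the law of $u(t,\cdot)$ is $C(\R;\R^m)$.
\item[(d)] For all $\mu\in\calM$, $t>0$ and $x_1<\dots<x_d$, the vector $\bu$ has a density which is bounded below by a positive constant on every compact subset of $\R^{md}$.
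\end{enumerate}
If they hold and $\alpha<2$, then the densities in (d) are $C^\infty$.
\end{theorem}

The proof is completed in Section \ref{SS:IFF}. Condition (a) is global. It allows the $\sigma_j$ to be constant and parallel on an arbitrarily large ball, where no pointwise rank condition can hold if $m\ge2$. The last assertion is false for $\alpha=2$; see Remark \ref{R:Unbounded}.

\bigskip
The next two theorems concern arbitrary vector fields. By Lemma \ref{L:Euler} below, a nonempty intersection of invariant sets is invariant. Let $K(y)$ be the smallest invariant set containing the point $y$, and let $K(\mu)$ be the smallest one containing all values $P_s\mu(x)$, $s>0$, $x\in\R$. We say that $y$ \emph{generates} $K$ if $K(y)=K$. Define the critical time
\begin{equation}\label{E:t0}
t_0=\inf\{s>0:\ P_s\mu(x)\text{ generates }K(\mu)\text{ for some }x\in\R\}.
\end{equation}
We write $\aff K$ for the affine hull of $K$, $\ri K$ for its relative interior, and $\lambda_K$ for Lebesgue measure on $(\aff K)^d$.

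\begin{theorem}\label{T:Pos}
Let $\mu\in\calM$, $K=K(\mu)$ and $t>t_0$.
\begin{enumerate}
\item[(a)] The support of the law of $u(t,\cdot)$ is $C(\R;K)$.
\item[(b)] Every point of $(\ri K)^d$ has a neighborhood on which the law of $\bu$ dominates a positive multiple of $\lambda_K$.
\end{enumerate}
\end{theorem}

The two parts are proved in Sections \ref{S:Support} and \ref{S:Pos}. In part (b) nothing is assumed about $\sigma$ at the target point; it may even vanish nearby.

\begin{theorem}\label{T:Reg}
Let $\mu\in\calM$, $K=K(\mu)$ and $t>0$. Suppose that
\begin{equation}\label{E:R}
\begin{minipage}{0.8\textwidth}
there are $s\in(0,t)$, $l>0$ and a compact set of generators of $K$ in which $P_s\mu$ takes a value on every interval of length $l$.
\end{minipage}
\end{equation}
Then the law of $\bu$ is equivalent to the restriction of $\lambda_K$ to $K^d$. If $\alpha<2$, its density is $C^\infty$ on $(\aff K)^d$ and is positive exactly on $(\ri K)^d$.
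\end{theorem}

The proof is in Section \ref{SS:Reg}. A constant initial value $y$ satisfies $t_0=0$ and \eqref{E:R} automatically. Thus, for constant data, all conclusions of Theorems \ref{T:Pos} and \ref{T:Reg} hold with $K=K(y)$, \emph{whatever the vector fields are}.

\begin{example}
(1) Let $m=q=1$. The invariant sets are the closed intervals whose finite endpoints are zeros of $\rho$. If $P_s\mu$ takes its values in a component $I$ of $\{\rho\ne0\}$ for all $s>0$, then $K(\mu)=\bar I$ and $t_0=0$. So the support of $\bu$ is $\bar I^d$, and the density of \cite[Theorem 1.3]{CHN} is positive on all of $I^d$. For the parabolic Anderson model with nonzero $\mu\ge0$, this set is $(0,\infty)^d$.

(2) Let $q=1$ and $\sigma_1(y)=(1,y_1,\dots,y_{m-1})$. The coordinates of an integral curve are polynomials of degrees $1,\dots,m$, so the curve lies in no affine hyperplane. Hence Theorem \ref{T:IFF} applies. One white noise suffices for any number of equations.

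(3) Identify $\R^2$ with $\mathbb C$ and let $q=1$, $\sigma_1(y)=\mathrm iy$. No line or segment is tangent to $\sigma_1$, so the only invariant sets are $\{0\}$ and $\mathbb C$. For every $\mu\ne0$ the solution has full support. In contrast, every solution of the controlled equation $(\partial_t-\calL)v=\mathrm ihv$ with real $h$ satisfies $|v(t)|\le P_t|\mu|$. For systems, the support can thus be much larger than the closure of the controlled trajectories.
\end{example}

Some condition on $\mu$ is needed in Theorem \ref{T:Pos}, as one sees by taking $\sigma=0$. We do not determine the support when $t\le t_0$. This includes scalar data lying on both sides of a zero of $\rho$, for which $t_0=\infty$.

\bigskip
Two auxiliary results may be of independent use. The first is a strong maximum principle. It is a version for systems of the strict positivity theorems of Mueller \cite{Mu} and Chen and Kim \cite{CK}, at a fixed point $(t,x)$. For invariant convex sets of deterministic systems see \cite{We}, and for invariant cones of stochastic evolution equations see \cite{Ta}.

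\begin{theorem}\label{T:Max}
Let $\mu\in\calM$. Almost surely $u$ takes all its values in $K(\mu)$. For each $t>0$ and $x\in\R$, we have $u(t,x)\in\ri K(\mu)$ almost surely.
\end{theorem}

The second shows that tangency to faces is automatically uniform. Let $L>0$ be a common Lipschitz constant of the $\sigma_j$.

\begin{lemma}\label{L:Euler}
If $K$ is invariant, then $y+r\sigma_j(y)\in K$ for all $y\in K$ and $|r|\le1/L$. Consequently, every affine function $\ell$ which is nonnegative on $K$ satisfies
\begin{equation}\label{E:ell}
|\nabla\ell\cdot\sigma_j(y)|\le L\,\ell(y),\qquad y\in K .
\end{equation}
\end{lemma}

Both are proved in Section \ref{S:Convex}.

\bigskip
We now describe the method. Three operations can be performed on a profile in arbitrarily short time. A strong control moves each value along the flows of the $\sigma_j$. Fast oscillation in space takes convex combinations of values. Cancelling the mollified noise leaves a large drift in the direction
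\begin{equation}\label{E:V}
V=-\frac12\sum_{j=1}^q\sigma_j'\sigma_j ,
\end{equation}
where $\sigma_j'$ is the Jacobian matrix. A closed set stable under these operations is convex and carries the martingale $\ud Y=\sigma(Y)\ud B$. Such a martingale cannot leave the face in which it starts, so the set is invariant. This gives the support. For positivity we use the support theorem to prepare a profile from which the last step is elliptic. For regularity we use noise far from the points $x_i$, where by spatial averaging the solution visits enough values for the $\sigma_j$ to span.

Several ingredients are borrowed. Strong short controls are standard in geometric control theory; see \cite{GHM} for SPDEs. Subtracting a mollified noise is the usual route to support theorems \cite{BMS}, and its use to move a renormalization constant appears in \cite{CF,HS}. The change of variables in Section \ref{S:Pos} follows \cite{BAL,BP}. The estimate of spatial averages by the Clark--Ocone formula is taken from \cite{CKNP}.

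Section \ref{S:Pre} collects estimates on the solution, and Section \ref{S:Convex} treats invariant sets. Sections \ref{S:Support}, \ref{S:Pos} and \ref{S:Reg} deal with the support, positivity and regularity. An approximation lemma is proved in the Appendix. Time always ranges over a bounded interval, on which the constants $c,C>0$ may depend. The norm of $L^p(\Omega)$, $p\ge2$, is written $\|\cdot\|_p$.

\section{Preliminaries and notation}\label{S:Pre}

\subsection{Fundamental solutions}

Put $\beta=1-1/\alpha$ and $k(t,s)=s^{-1/\alpha}+(t-s)^{-1/\alpha}$. The kernel $G(t,x)=t^{-1/\alpha}G(1,t^{-1/\alpha}x)$ is a strictly positive stable density. If $\alpha<2$, the classical expansions \cite[Chapter 2]{Zo} give $c_*>0$ such that
\begin{equation}\label{E:Tail}
G(t,x)\asymp\min\big(t^{-1/\alpha},\,t|x|^{-1-\alpha}\big),\qquad
G(t,-x)=c_*t\,x^{-1-\alpha}+O(t^2)\ \text{ uniformly in }x\ge1 .
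\end{equation}
For all $\alpha$ we have
\begin{equation}\label{E:Bridge}
G(t-s,a)\,G(s,b)\le Ck(t,s)\,G(t,a+b),\qquad 0<s<t .
\end{equation}
For $\alpha=2$ this bounds the density of a Brownian bridge. For $\alpha<2$, \eqref{E:Tail} shows that the smaller factor on the left is at most $CG(t,a+b)$, which is the ``3P inequality'' of \cite{BJ}. The mean value theorem and the bounds on the derivatives of $G$ (see \cite{CD}) give, for $s\le s'$ and $\kappa\in(0,1]$,
\begin{equation}\label{E:Ginc}
|G(s,x)-G(s',x')|\le C\Big(\frac{s'-s+|x-x'|}{s}\Big)^{\kappa}\big(G(2s,x)+G(2s',x')\big).
\end{equation}

Let $w(x)=(1+x^2)^{-1}$. Then $w(x-y)\le2w(y)/w(x)$, and
\begin{equation}\label{E:w}
G(t,z)\le Ct^{-1/\alpha}w(z),\qquad G(t,z)\le C_a\,t\,w(z)\ \text{ for }|z|\ge a>0,\qquad
\int G(t,x-y)w(x)\ud x\le Cw(y).
\end{equation}
Hence $P_t$ is a strongly continuous semigroup on $X=L^2(w\,\ud x;\R^m)$. Let $X_c$ be the space of continuous functions in $X$, with convergence meaning both convergence in $X$ and locally uniform convergence.

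\subsection{Some moment bounds}

We call $J$ a \emph{majorant} if $J(t,x)=P_t\lambda(x)$ for a measure $\lambda\ge0$ with $\int w\,\ud\lambda<\infty$. Bounds relative to such functions are used in \cite{CD,CH}. We need the following form.

\begin{lemma}\label{L:Mom}
Let $J$ be a majorant and let $\gamma\ge0$ satisfy $\int\gamma(s)\ud s\le1$. Suppose that
\[
v(t)=v_0(t)+I(t)+\int_0^t\gamma(s)P_{t-s}g_1(s)\ud s,\qquad I(t,x)=\int_0^t\!\!\int G(t-s,x-y)g_0(s,y)W(\ud s,\ud y),
\]
where $\|v_0\|_p\le J$ and $\|g_0\|_p+\|g_1\|_p\le\Lambda(\|v\|_p+J)$ pointwise. If $\|v\|_p$ lies below some majorant, then
\[
\|v\|_p\le CJ\quad\text{and}\quad\|I(t,x)\|_p\le Ct^{\beta/2}J(t,x),
\]
where $C$ depends on $p$ and $\Lambda$ but not on $J$ or $\gamma$.
\end{lemma}

\begin{proof}
By \eqref{E:Bridge}, $G(t-s,x-y)J(s,y)\le Ck(t,s)J(t,x)$. Therefore
\begin{equation}\label{E:GJ}
\int G(t-s,x-y)^2J(s,y)^2\ud y\le Ck(t,s)J(t,x)^2 .
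\end{equation}
After adding to $J$ an arbitrarily small multiple of another majorant, we may assume that $M(t)=\sup_{s\le t,\,x}\|v(s,x)\|_p/J(s,x)$ is finite. The Burkholder and Minkowski inequalities give
\[
\|I(t,x)\|_p^2\le CJ(t,x)^2\int_0^tk(t,s)(1+M(s))^2\ud s .
\]
By H\"older's inequality, for a large exponent $n$,
\[
M(t)\le C+C\Big(\int_0^tM(s)^n\ud s\Big)^{1/n}+C\int_0^t\gamma(s)M(s)\ud s .
\]
One application of Gronwall's lemma removes the last term, and a second one bounds $M^n$.
\end{proof}

Let $\int w\,\ud|\mu|<\infty$, which holds for $\mu\in\calM\cup X$, and put $J_\mu(t)=1+P_t|\mu|$. By \eqref{E:GJ}, the Picard iterates converge in the norm $\sup\|v\|_p/J_\mu$ to a solution $u^\mu$, unique in this class. Lemma \ref{L:Mom} yields
\begin{gather}
\|u^\mu(t,x)\|_p\le CJ_\mu(t,x),\qquad\|u^\mu(t,x)-P_t\mu(x)\|_p\le Ct^{\beta/2}J_\mu(t,x),\label{E:Mom}\\
\|u^\mu(t,x)-u^\nu(t,x)-P_t(\mu-\nu)(x)\|_p\le Ct^{\beta/2}P_t|\mu-\nu|(x).\label{E:Diff}
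\end{gather}
Fix $\kappa\in(0,\beta/2)$. From \eqref{E:Ginc}, \eqref{E:GJ} and $J_\mu(s)\le CJ_\mu(2s)$ we obtain, for $t,t'$ bounded away from zero,
\begin{equation}\label{E:Holder}
\|u^\mu(t,x)-u^\mu(t',x')\|_p\le C(|t-t'|+|x-x'|)^\kappa\big(J_\mu(2t,x)+J_\mu(2t',x')\big).
\end{equation}
Thus, for $\mu\in\calM\cup X$, the solution is a Markov process with values in $X_c$ at positive times. If $\mu$ is a bounded Lipschitz function, the usual Kolmogorov estimates hold down to time zero, and $u^\mu(t)\to\mu$ in probability in $X_c$ as $t\to0$.

Write $\mu_n\rightsquigarrow\mu$ if either $\mu_n\to\mu$ in $X$, or $\mu_n-\mu$ is bounded in $\calM$ and tends vaguely to zero.

\begin{lemma}\label{L:Cont}
If $\mu\in\calM\cup X$, $\mu_n\rightsquigarrow\mu$ and $t_n\to t>0$, then $u^{\mu_n}(t_n)\to u^\mu(t)$ in probability in $X_c$.
\end{lemma}

\begin{proof}
By \eqref{E:Holder} and Kolmogorov's criterion, it suffices to show that $d_n(x)=\|u^{\mu_n}(t,x)-u^\mu(t,x)\|_2$ tends to zero pointwise and in $L^2(w\,\ud x)$. If $\mu_n\to\mu$ in $X$, this follows from \eqref{E:Diff} and \eqref{E:w}. In the other case, apply \eqref{E:Diff} on $[0,s]$ and then conditionally on $[s,t]$:
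\[
d_n\le CP_{t-s}|P_s(\mu_n-\mu)|+Cs^{\beta/2}P_t|\mu_n-\mu| .
\]
The first term tends to zero pointwise and boundedly. The second is at most $C_ts^{\beta/2}$, and $s$ is arbitrary.
\end{proof}

\subsection{Malliavin calculus}

We use the notation of \cite{Nu}, and $D^j$ is the derivative with respect to $W^j$. Differentiating the Picard iterates and using \eqref{E:GJ}, one finds as in \cite[Proposition 5.1]{CHN} that $u(t,x)\in\mathbb D^{1,p}$. For $r<t$, the derivative $D^j_{r,y}u$ solves the linearized equation with initial measure $\sigma_j(u(r,y))\delta_y$ at time $r$. Lemma \ref{L:Mom}, applied from time $r$, gives
\begin{equation}\label{E:Du}
\big\|D^j_{r,y}u(t,x)-G(t-r,x-y)\sigma_j(u(r,y))\big\|_p\le C(t-r)^{\beta/2}G(t-r,x-y)J_\mu(r,y).
\end{equation}

Let $\mu\in\calM$, and let $\Sigma$ be the Malliavin matrix of $\bu$ relative to the noise on $S=[t/2,t]\times\R$:
\[
\xi\cdot\Sigma\xi=\sum_{j=1}^q\iint_S\Big(\sum_{i=1}^d\xi_i\cdot D^j_{r,y}u(t,x_i)\Big)^2\ud r\ud y,\qquad\xi\in(\R^m)^d .
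\]
If $\Sigma$ is almost surely invertible, then $\bu$ has a density, by the Bouleau--Hirsch criterion. Since $\sup_S\|u\|_p<\infty$, the derivatives of $\bu$ of all orders relative to the noise on $S$ have all moments; the proof of \cite[Proposition 5.1(3)]{CHN} applies to each component. So if $(\det\Sigma)^{-1}$ has all moments, integration by parts relative to this noise shows that the density is $C^\infty$; see \cite[Section 2.3]{CHN}.

For a bounded deterministic function $h$ with compact support and values in $\R^q$, we denote by $u^{\mu,h}$ the solution driven by $\dot W+h$. By the Cameron--Martin theorem, its law is equivalent to that of $u^\mu$.

\subsection{An approximation lemma}\label{SS:Approx}

Fix $f\in X$, $T>0$, and $(c_0,c_1)=(0,1)$ or $(1,-1)$. Let $B:\R\times\R^m\to\R^m$ be bounded, measurable and uniformly Lipschitz in its second argument. For $\epsilon>0$ let $\varphi=\epsilon^{-1}\one_{[-\epsilon/2,\epsilon/2]}$, and let $a^\epsilon$ solve
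\begin{equation}\label{E:aeps}
(\partial_t-\calL)a=B(x,a)+\sigma(a)\big(c_0\dot W+c_1\varphi*\dot W\big),\qquad a(0)=f .
\end{equation}
Let $a^0$ solve the same equation with $\dot W$ in place of $\varphi*\dot W$.

Put $\tau=T/N$ and $\zeta_k(x)=\int_{k\tau}^{(k+1)\tau}\!\int\varphi(x-y)W(\ud s,\ud y)$. Consider adapted $X$-valued sequences with $U_0=f$ and
\begin{equation}\label{E:Scheme}
U_{k+1}=\widetilde U_k+c_1\sigma(b_k)\zeta_k+\tau B(\cdot,b_k)+e_k,\qquad b_k=P_\tau U_k .
\end{equation}
Here $\widetilde U_k$ is the value at time $(k+1)\tau$ of the solution to \eqref{E:SHE} driven by $c_0W$ and started from $U_k$ at time $k\tau$.

\begin{lemma}\label{L:Approx}
We have $a^\epsilon(T)\to a^0(T)$ in $L^2(\Omega;X)$ as $\epsilon\to0$. Now fix $\epsilon>0$, and suppose that
\begin{equation}\label{E:Err}
\big\|\E[e_k\mid\calF_{k\tau}]\big\|_X\le\tau\,\Xi_\tau(U_k),\qquad
\E\big[\|e_k\|_X^2\mid\calF_{k\tau}\big]\le\tau\,\Xi_\tau(U_k)^2,
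\end{equation}
where the functions $\Xi_\tau:X\to[0,\infty)$ are uniformly Lipschitz and tend to zero pointwise as $\tau\to0$. Then $U_N\to a^\epsilon(T)$ in $L^2(\Omega;X)$.
\end{lemma}

\section{Invariant convex sets}\label{S:Convex}

We use the basic properties of faces from \cite[Section 18]{Ro}. A face of an invariant set is invariant. The flow of a vector field $Y$ is written $e^{rY}$.

\subsection{Proof of Lemma \ref{L:Euler}}

For $|r|<1/L$ the map $T_r=\mathrm{id}+r\sigma_j$ is a homeomorphism of $\R^m$. We prove by induction on the dimension that $T_r(F)=F$ for all such $r$ and all faces $F$ of $K$. If $F$ is a point, then $\sigma_j$ vanishes there.

In general, the relative boundary $\partial F$ is a union of faces of smaller dimension, so $T_r(\partial F)=\partial F$. Let $y\in\ri F$. The path $r\mapsto T_r(y)$ stays in $\aff F$, and it cannot meet $\partial F$ because each $T_r$ is injective. Hence $T_r(\ri F)\subseteq\ri F$. The set $T_r(\ri F)$ is open in $\aff F$ by the contraction principle. It is also closed in $\ri F$, being equal to $T_r(F)\cap\ri F$. By connectedness it is $\ri F$, which completes the induction.

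The case $|r|=1/L$ follows since $K$ is closed. Finally, \eqref{E:ell} says that $\ell(y\pm\sigma_j(y)/L)\ge0$. \qed

\subsection{Flows and generators}

\begin{lemma}\label{L:Flows}
Let $K$ be a nonempty closed convex set which is mapped into itself by $e^{r\sigma_j}$ for all $r\in\R$ and all $j$, and by $e^{rV}$ for all $r\ge0$. Then $K$ is invariant.
\end{lemma}

\begin{proof}
Start from $y\in K$ the Markov chain with transitions
\[
y'\mapsto e^{hV}\circ e^{\sqrt h\,\eta_q\sigma_q}\circ\dots\circ e^{\sqrt h\,\eta_1\sigma_1}(y'),
\]
where the $\eta_j$ are independent signs. It stays in $K$. Locally uniformly in $y'$, its increments have size $O(\sqrt h)$, covariance $h\sigma\sigma^\top+o(h)$ and, by \eqref{E:V}, mean $o(h)$. By \cite[Theorem 11.2.3]{SV} it converges, with time step $h\to0$, to the It\^o diffusion $\ud Y=\sigma(Y)\ud B$. Thus $Y_t\in K$ and $\E Y_t=y$.

A $K$-valued random vector with mean $y$ lies almost surely in any given supporting hyperplane at $y$. By induction on the dimension, it lies in the face $F$ with $y\in\ri F$. So $Y$ has zero quadratic variation in the directions normal to $F$, and every $\sigma_j(y)$ is parallel to $F$.
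\end{proof}

\begin{lemma}\label{L:Gen}
Let $K$ be invariant and let $\Gamma$ be its set of generators.
\begin{enumerate}
\item[(1)] If $K=K(\mu)$, then $P_t\mu(x)\in\ri K$ for all $t>0$ and $x\in\R$. In particular $\Gamma\subseteq\ri K$.
\item[(2)] $\Gamma$ is open in $\aff K$.
\item[(3)] If $\Gamma\ne\emptyset$, then the vectors $\sigma_j(y)$, $y\in K$, $1\le j\le q$, span the direction space of $\aff K$.
\item[(4)] $K$ contains an invariant affine subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $\ell(P_t\mu(x))=0$ for an affine function $\ell$ which is nonnegative and not identically zero on $K$. Since $G>0$, we get $\ell(P_s\mu)\equiv0$ for $s<t$, hence for all $s$. The invariant set $K\cap\{\ell=0\}$ contradicts the minimality of $K$.

(2) Let $\mathcal T$ be the family of continuous maps generated from the identity by taking midpoints and by composing with the maps $\mathrm{id}+r\sigma_j$, $|r|\le1/L$. By Lemma \ref{L:Euler}, $K(y)$ is the closure of $\{T(y):T\in\mathcal T\}$. Let $y\in\Gamma$ and $n=\dim K$. By (1) there are $T_0,\dots,T_n\in\mathcal T$ such that the points $T_i(y)$ span an $n$-simplex with $y$ in its relative interior. If $y'\in K$ is close to $y$, the simplex spanned by the points $T_i(y')\in K$ still contains $y$. Then $y\in K(y')$, so $K(y')=K$.

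(3) If $H$ is their span and $y\in\Gamma$, then $K\cap(y+H)$ is invariant and therefore equals $K$.

(4) A nonempty face of minimal dimension has no relative boundary, so it is an affine subspace.
\end{proof}

\subsection{Proof of Theorem \ref{T:Max}}\label{SS:Max}

\noindent\textbf{Step 1.} Let $K=K(\mu)$ and let $f\in X$ be $K$-valued. Take $(c_0,c_1)=(0,1)$ and $B=0$ in Section \ref{SS:Approx}, so that $a^0=u^f$. Define
\[
U_{k+1}=b_k+\sigma(b_k)\zeta_k\one_{\{|\zeta_k|\le1/(qL)\}} .
\]
By convexity and Lemma \ref{L:Euler}, each $U_k$ is $K$-valued. The truncation error $e_k$ is conditionally centered, and \eqref{E:Err} holds with $\Xi_\tau(g)=C_\epsilon\sqrt\tau(1+\|g\|_X)$. By Lemma \ref{L:Approx} and continuity, $u^f$ is $K$-valued. Since $P_s\mu\rightsquigarrow\mu$ as $s\to0$, Lemma \ref{L:Cont} shows that $u^\mu$ is $K$-valued too.

We can now translate $K$ so that it contains the origin, restrict to the subspace $\aff K$, and replace each $\sigma_j$ by its orthogonal projection on this subspace. This does not change $\sigma$ on $K$. So it changes neither the solution nor the invariant subsets of $K$. All our assertions are trivial when $K$ is a point. \emph{From now on we assume that $K(\mu)$ has nonempty interior in $\R^m$.}

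\medskip\noindent\textbf{Step 2.} Let $\nu$ be $\mu$ or a $K$-valued element of $X$, and suppose that $a=P_\tau\nu(x)\in\ri K$. If $\ell$ is affine and nonnegative on $K$, then $\ell(P_s\nu)$ is a majorant. By \eqref{E:ell}, Lemma \ref{L:Mom} applies to $v=\ell(u^\nu)$ and gives
\begin{equation}\label{E:rel}
\|\ell(u^\nu(\tau,x))-\ell(a)\|_p\le C\tau^{\beta/2}\ell(a),
\end{equation}
with $C$ independent of $\ell$, $\nu$ and $x$.

The set $A=\{\xi:1+\xi\cdot(y-a)\ge0\text{ for all }y\in K\}$ is compact. Choose in $A$ a basis $\xi_1,\dots,\xi_n$ of its span with maximal volume. By Cramer's rule, every element of $A$ is a combination of the $\xi_i$ with coefficients in $[-1,1]$. If $y\notin\ri K$, then $\xi\cdot(y-a)\le-1$ for some $\xi\in A$, and so $\sum_i|\xi_i\cdot(y-a)|\ge1$. Using \eqref{E:rel} with $\ell(y)=1+\xi_i\cdot(y-a)$ and $p=4/\beta$, we get
\[
\PP\big(u^\nu(\tau,x)\notin\ri K\big)\le C\tau^2 .
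\]

Take $\tau=t/N$. We have $P_\tau\mu(x)\in\ri K$ by Lemma \ref{L:Gen}(1). If $u(k\tau,x)\in\ri K$, then $P_\tau u(k\tau)(x)\in\ri K$, because $u(k\tau)$ is continuous and $K$-valued. The Markov property gives $\PP(u(t,x)\notin\ri K)\le CN\tau^2$, which tends to zero. \qed

\section{The support: Proof of Theorem \ref{T:Pos}(a)}\label{S:Support}

Fix an open set $O\subseteq X_c$ and define
\[
\calN=\big\{(t,f)\in(0,\infty)\times X:\ \PP(u^f(t)\in O)=0\big\}.
\]
We shall show that $\calN$ is stable under a succession of operations.

\subsection{Impulses and averages}

Lemma \ref{L:Cont}, the Markov property and the Cameron--Martin theorem give the first two.
\begin{enumerate}
\item[(N1)] If $(t_n,f_n)\in\calN$, $t_n\to t>0$ and $f_n\rightsquigarrow f\in X$, then $(t,f)\in\calN$.
\item[(N2)] If $(t,f)\in\calN$ and $s<t$, then $(t-s,u^{f,h}(s))\in\calN$ almost surely, for each $h$.
\end{enumerate}
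For $z\in\R^q$, let $\Phi(z,\cdot)$ be the time-one flow of the vector field $\sigma(\cdot)z$.

\begin{lemma}\label{L:Impulse}
Let $\phi:\R\to\R^q$ be bounded and measurable with compact support, and let $h=r^{-1}\one_{[0,r]}\otimes\phi$. If $r\to0$ and $f'\to f$ in $X$, then $u^{f',h}(r)\to\Phi(\phi,f)$ in $L^2(\Omega;X)$.
\end{lemma}

\begin{proof}
The path $y(s)=\Phi(s\phi/r,f)$, $0\le s\le r$, runs through a fixed compact subset of $X$, and $y'=r^{-1}\sigma(y)\phi$. By strong continuity of the semigroup,
\[
y(s)=P_sf'+r^{-1}\int_0^sP_{s-s'}[\sigma(y(s'))\phi]\ud s'+o(1)
\]
in $X$, uniformly in $s\le r$. By Lemma \ref{L:Mom}, the stochastic integral in the equation for $u^{f',h}$ is $O(r^{\beta/2})$ in $L^2(\Omega;X)$. Hence the $L^2(\Omega;X)$-norm $\Delta(s)$ of $u^{f',h}(s)-y(s)$ satisfies $\Delta(s)\le o(1)+Cr^{-1}\int_0^s\Delta$. Gronwall's lemma finishes the proof.
\end{proof}

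This gives the next property; the restriction on the support of $\phi$ is removed by (N1).
\begin{enumerate}
\item[(N3)] If $(t,f)\in\calN$ and $\phi$ is bounded and measurable, then $(t,\Phi(\phi,f))\in\calN$.
\item[(N4)] Let $f_1,\dots,f_n\in X$. If $(t,\sum_i\one_{A_i}f_i)\in\calN$ for every Borel partition $A_1,\dots,A_n$ of $\R$, then $(t,n^{-1}\sum_if_i)\in\calN$.
\end{enumerate}
To prove (N4), on the set $\{\max_i|f_i|\le M\}$ use $f_1,\dots,f_n$ cyclically on consecutive intervals of length $1/k$, and elsewhere use $f_1$. Apply (N1) with vague convergence as $k\to\infty$, and then with convergence in $X$ as $M\to\infty$.

\subsection{Cancellation of the noise}

\begin{proposition}\label{P:Cancel}
Let $B(x,y)=\chi(x)\psi(y)V(y)$, where $\chi\ge0$ is bounded and measurable and $\psi\in C_c^\infty(\R^m;[0,1])$. Let $a$ be the mild solution of
\[
(\partial_t-\calL)a=B(x,a),\qquad a(0)=f .
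\]
If $(t,f)\in\calN$ and $0<T<t$, then $(t-T,a(T))\in\calN$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We use Section \ref{SS:Approx} with $(c_0,c_1)=(1,-1)$, so that $a^0=a$. Fix $\epsilon\le1$ with $\epsilon\chi\le1$. Constants may depend on $\epsilon$. Let $\varsigma=\tau/\epsilon$, which is the variance of each coordinate of $\zeta_k(x)$, and assume $\varsigma\le1$. Define, pointwise in $x$,
\[
U_{k+1}=2^{-q}\sum_{\eta\in\{\pm1\}^q}\Phi(z_\eta,\widetilde U_k),\qquad
z_\eta=-\zeta_k\one_{\{|\zeta_k|\le1\}}+\sqrt{\varsigma(1-\theta)}\,\eta,\qquad\theta=\epsilon\chi\psi(b_k).
\]
By (N2), (N3) and (N4), we have $(t-k\tau,U_k)\in\calN$ almost surely for $k\le N$. Define $e_k$ by \eqref{E:Scheme}. Once \eqref{E:Err} is verified, we let $N\to\infty$ and then $\epsilon\to0$, and conclude by Lemma \ref{L:Approx} and (N1).

By conditioning, it is enough to treat $k=0$ with a deterministic $U_0=g\in X$. Fix $x$ and write $u=u^g$, $\tilde g=u(\tau,x)$, $b=P_\tau g(x)$, $\zeta=\zeta_0(x)$, $e=e_0(x)$. Put
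\[
J=J_g(\tau,x),\qquad\varrho=J\min(1,\tau^{\beta/2}J),\qquad\omega=\int G(\tau,x-y)|g(y)-b|\ud y .
\]
Note that $\tau^{\beta/2}J\le\varrho\le J$. We claim that
\begin{equation}\label{E:Claim}
\|e\|_2\le C\sqrt\tau\,\varrho,\qquad|\E e|\le C\tau(\varrho+\omega).
\end{equation}
This gives \eqref{E:Err} with $\Xi_\tau(g)=C\|\varrho+\omega\|_{L^2(w\,\ud x)}$. Indeed, replacing $g$ by $g'$ changes $\varrho+\omega$ by at most $4P_\tau|g-g'|$, so the $\Xi_\tau$ are uniformly Lipschitz. They tend to zero on $C_c^\infty$, hence on $X$.

\medskip\noindent\textbf{Step 2.} Let $S_{ij}=\sigma_j'\sigma_i$. Taylor's formula reads
\[
\Phi(z,\tilde g)=\tilde g+\sigma(\tilde g)z+\sum_{i,j}z^iz^j\int_0^1(1-r)S_{ij}(\Phi(rz,\tilde g))\ud r .
\]
The vectors $z_\eta$ are bounded and $\|z_\eta\|_p\le C\sqrt\tau$. So \eqref{E:Mom} gives $\|\Phi(rz_\eta,\tilde g)-b\|_p\le C\tau^{\beta/2}J$. Moreover,
\[
|S_{ij}(y)-S_{ij}(b)|\le C|y-b|+C(1+|b|)\min(1,|y-b|).
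\]
We may therefore evaluate $S_{ij}$ at $b$, at the cost of an error $O(\tau\varrho)$ in $L^2(\Omega)$. Removing the truncation of $\zeta$ costs $O(\tau^2J)$. Now average over $\eta$ and use $\tau B(x,b)=-\frac12\varsigma\theta\sum_jS_{jj}(b)$. The terms containing $\theta$ cancel, and we obtain
\begin{equation}\label{E:e}
e=-\big(\sigma(\tilde g)-\sigma(b)\big)\zeta+\frac12\sum_{i,j}\zeta^i\zeta^jS_{ij}(b)+\frac\varsigma2\sum_jS_{jj}(b)+e',\qquad\|e'\|_2\le C\tau\varrho .
\end{equation}
The first bound in \eqref{E:Claim} follows from this and \eqref{E:Mom}.

\medskip\noindent\textbf{Step 3.} Gaussian integration by parts gives
\[
\E[\zeta^j\sigma_j(\tilde g)]=\E[\sigma_j'(\tilde g)Y],\qquad
Y=\frac1\epsilon\int_0^\tau\!\!\int_{|y-x|\le\epsilon/2}D^j_{r,y}u(\tau,x)\,\ud y\ud r .
\]
By \eqref{E:Du}, replacing the integrand by $G(\tau-r,x-y)\sigma_j(u(r,y))$ changes $Y$ by $O(\tau^{1+\beta/2}J)$ in $L^2(\Omega)$. By \eqref{E:Mom} and \eqref{E:w},
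\[
\int G(\tau-r,x-y)\|u(r,y)-b\|_2\,\ud y\le C\tau^{\beta/2}J+\omega,\qquad
\int_{|y-x|>\epsilon/2}G(\tau-r,x-y)\ud y\le C\tau .
\]
Hence $\|Y-\varsigma\sigma_j(b)\|_2\le C\tau(\varrho+\omega)$. Since $\E|\sigma_j'(\tilde g)-\sigma_j'(b)|\le C\min(1,\tau^{\beta/2}J)$, we get
\[
\E[\zeta^j\sigma_j(\tilde g)]=\varsigma S_{jj}(b)+O\big(\tau(\varrho+\omega)\big).
\]
The two sums in \eqref{E:e} have total expectation $\varsigma\sum_jS_{jj}(b)$. This proves the second bound in \eqref{E:Claim}.
\end{proof}

We record two consequences. Let $(t,f)\in\calN$.
\begin{enumerate}
\item[(N5)] $(t-s,P_sf)\in\calN$ for $0<s<t$.
\item[(N6)] $(t,\one_Ae^{rV}(f)+\one_{A^c}f)\in\calN$ for every Borel set $A$ and every $r\ge0$.
\end{enumerate}
For (N5) take $\chi=0$. For (N6) take $\chi=(r/T)\one_A$ and let $T\to0$. The proof of Lemma \ref{L:Impulse}, without the noise, shows that $a(T)\to\one_Ae^{r\psi V}(f)+\one_{A^c}f$ in $X$. Then let $\psi$ equal $1$ on larger and larger balls. Dominated convergence applies because $V$ has linear growth.

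\subsection{Resetting and spreading}

\begin{proposition}\label{P:Reset}
If $(t,f)\in\calN$, $g\in X$ and $g(x)\in K(f(x))$ for almost every $x$, then $(t,g)\in\calN$.
\end{proposition}

\begin{proof}
Call a continuous map $T:\R^m\to\R^m$ of linear growth \emph{admissible} if $(t,f')\in\calN$ implies $(t,\one_AT(f')+\one_{A^c}f')\in\calN$ for every Borel set $A$. By (N3) and (N6), the maps $e^{r\sigma_j}$, $r\in\R$, and $e^{rV}$, $r\ge0$, are admissible. Compositions of admissible maps are admissible, and so are midpoints, by (N4).

Let $T_1,T_2,\dots$ be the maps generated by these two operations from the flows with rational $r$. For every $y$, the closure of $\{T_i(y):i\ge1\}$ contains $y$ and satisfies the hypotheses of Lemma \ref{L:Flows}. So it contains $K(y)$.

Given $\eta>0$, let $A_i$ be the set of $x$ for which $i$ is the first index with $|T_i(f(x))-g(x)|<\eta$. These sets partition $\R$ up to a null set. Apply $T_i$ on $A_i$ for $i\le n$. As $n\to\infty$, the resulting functions converge in $X$ to a function within $\eta$ of $g$ almost everywhere. Let $\eta\to0$ and use (N1).
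\end{proof}

The next lemma shows that one generating value is enough.

\begin{lemma}\label{L:Spread}
Let $K$ be invariant with nonempty interior. Let $f\in X_c$ be $K$-valued, and suppose that $y_0=f(x_0)$ generates $K$. If $(t,f)\in\calN$, then $(t',g)\in\calN$ for every $t'\in(0,t)$ and every $K$-valued $g\in X$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:Gen}(2), all points within some distance $\eta>0$ of $y_0$ generate $K$. By Proposition \ref{P:Reset}, we may replace $f$ by a function equal to $y_0$ on $[x_0-3a,x_0+3a]$, for some $a>0$.

Fix a speed $\vartheta>0$. Put $T=t-t'$, $N=2^n$, $\tau=T/N$ and $I_s=\{x:|x-x_0|\le a+\vartheta s\}$. Define
\[
v_0=f-y_0,\qquad v_k=\one_{I_{k\tau}^c}P_\tau v_{k-1}.
\]
We claim that for large $n$,
\begin{equation}\label{E:Spread}
|P_\tau v_{k-1}(x)|<\eta\quad\text{for all }x\in I_{k\tau}\text{ and }1\le k\le N .
\end{equation}
If so, (N5) and Proposition \ref{P:Reset} show inductively that $(t-k\tau,y_0+v_k)\in\calN$. Since $|v_N|\le\one_{I_T^c}P_T|v_0|$, letting $\vartheta\to\infty$ gives $(t',y_0)\in\calN$. One more use of Proposition \ref{P:Reset} proves the lemma.

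Let $Z$ be the stable process with $P_sv(x)=\E v(x+Z_s)$, and let
\[
A=\{x+Z_{i\tau}\notin I_{(k-i)\tau}\text{ for }1\le i<k\}.
\]
Then
\[
|P_\tau v_{k-1}(x)|^2=\big|\E[v_0(x+Z_{k\tau})\one_A]\big|^2\le M(k\tau)\,\PP(A),\qquad M(s)=\sup_{I_s}P_s(|v_0|^2).
\]
By \eqref{E:w}, $M$ is bounded on $(0,T]$ and $M(s)\le Cs$ for $\vartheta s\le a$. So \eqref{E:Spread} holds when $k\tau\le s_0$, for some $s_0>0$ independent of $n$.

Suppose that $k\tau>s_0$ and $x\ge x_0$. The event $A$ fails if $-a<Z_s<-\vartheta s$ for some $s=2^{-i}T\le s_0$ with $i\le n$. Because $\alpha>1$, scaling gives $\PP(-a<Z_s<-\vartheta s)\to\PP(Z_1<0)>0$ as $s\to0$. By Blumenthal's zero-one law, these inequalities hold almost surely for infinitely many $i$. Hence $\PP(A)\to0$ as $n\to\infty$, uniformly in $k$ and $x$. The case $x\le x_0$ is the same, with $\vartheta s<Z_s<a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Pos}(a)]
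We prove slightly more:
\begin{equation}\label{E:SuppX}
\text{for $t>t_0$, the support of $u(t,\cdot)$ in $X_c$ consists of all $K$-valued elements of $X_c$.}
\end{equation}
One inclusion is Theorem \ref{T:Max}. Bounded Lipschitz $K$-valued functions are dense in the set in \eqref{E:SuppX} and in $C(\R;K)$. Let $g$ be such a function, let $O$ be an open neighborhood of $g$ in $X_c$, and suppose that $\PP(u(t)\in O)=0$.

Choose $s<t$ such that $P_s\mu$ takes a generating value. For $r<s$, the Markov property and (N5) give $(t-s,P_{s-r}u(r))\in\calN$ almost surely. By \eqref{E:Mom}, $P_{s-r}u(r)\to P_s\mu$ in $L^2(\Omega;X)$ as $r\to0$. Thus $(t-s,P_s\mu)\in\calN$. By Lemma \ref{L:Spread}, $\PP(u^g(t')\in O)=0$ for all small $t'$. This is impossible, since $u^g(t')\to g$ in probability.
\end{proof}

\section{Strict positivity of density: Proof of Theorem \ref{T:Pos}(b)}\label{S:Pos}

Fix $\by=(y_1,\dots,y_d)\in(\ri K)^d$. Recall that $K$ is assumed to have nonempty interior. Lebesgue measure on $\R^{md}$ is written $|\cdot|$.

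\medskip\noindent\textbf{Step 1.} We first choose a profile. By Lemma \ref{L:Gen}(3), there are $p_1,\dots,p_m\in K$ and indices $j_1,\dots,j_m$ such that
\begin{equation}\label{E:Basis}
\sigma_{j_1}(p_1),\dots,\sigma_{j_m}(p_m)\quad\text{is a basis of }\R^m .
\end{equation}
Take disjoint intervals $I_1,\dots,I_m\subset[-1,1]$ and put $\pi_l=\int_{I_l}G(1,-x)\ud x>0$. If the intervals are short enough, then
\[
y_i'=\frac{y_i-\sum_l\pi_lp_l}{1-\sum_l\pi_l}\in K,\qquad1\le i\le d .
\]
For small $s>0$, let $f_s=p_l$ on each interval $x_i+s^{1/\alpha}I_l$. At any other point $x$, let $f_s(x)=y_i'$, where $x_i$ is nearest to $x$. For $z=(z_{il})\in\R^{md}$, put
\[
\phi_z=\sum_{i,l}z_{il}\one_{x_i+s^{1/\alpha}I_l}\,\mathbf e_{j_l},
\]
where $(\mathbf e_j)$ is the standard basis of $\R^q$. By scaling, as $s\to0$,
\begin{equation}\label{E:Psi}
P_s[\Phi(\phi_z,f_s)](x_i)\longrightarrow\Psi_i(z):=y_i+\sum_{l=1}^m\pi_l\big(e^{z_{il}\sigma_{j_l}}(p_l)-p_l\big).
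\end{equation}
We have $\Psi(0)=\by$, and $\Psi'(0)$ is invertible by \eqref{E:Basis}. By the contraction principle, there are a closed ball $Q$ centered at $0$ and $\eta>0$ such that every $F$ with $\|F-\Psi\|_{C^1(Q)}\le\eta$ maps $Q$ onto a set containing the ball $B(\by,\eta)$. These maps are uniformly Lipschitz, so
\begin{equation}\label{E:Cover}
|\{z\in Q:F(z)\in A\}|\ge c|A|\quad\text{for all Borel sets }A\subseteq B(\by,\eta).
\end{equation}

\medskip\noindent\textbf{Step 2.} Let $M=1+\sup|f_s|$, which does not depend on $s$. Consider $0<r<s\le1$ and $f\in X_c$ with
\begin{equation}\label{E:Near}
\sup_{[x_1-2,\,x_d+2]}|f|<M,\qquad\|f-f_s\|_X<\eta',
\end{equation}
where $\eta'\le1$. Put $\gamma=r^{-1}\one_{[0,r]}$, $h_z=\gamma\otimes\phi_z$, $u_z=u^{f,h_z}$ and
\[
F(z)=\big(u_z(s,x_1),\dots,u_z(s,x_d)\big).
\]
We claim that $F$ has a smooth version and that, for each $n$,
\begin{equation}\label{E:Sob}
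\E\|F\|^2_{H^n(Q)}\le C_n\quad\text{uniformly in $r$, $s$ and $f$.}
\end{equation}

Lemma \ref{L:Mom} gives $\|u_z\|_p\le CJ_f$. By \eqref{E:w} and \eqref{E:Near}, $J_f\le C$ on $(0,1]\times[x_1-1,x_d+1]$, and $\phi_z$ is supported in this space interval. A derivative $Y$ of $u_z$ in $z$, of positive order, solves
\[
Y(t')=Y_0(t')+\sum_j\int_0^{t'}\!\!\int G(t'-s',\cdot-y)\,\sigma_j'(u_z)Y\,\big(W^j(\ud s',\ud y)+\gamma(s')\phi^j_z(y)\ud s'\ud y\big).
\]
For a first derivative, $Y_0(t')=\int_0^{t'}\gamma(s')P_{t'-s'}[\sigma(u_z)\partial\phi_z]\ud s'$, which is bounded in $L^p(\Omega)$. For higher derivatives, $Y_0$ is a sum of integrals against $W$ or $\gamma(s')\ud s'\ud y$ of products of derivatives of lower positive order, with bounded coefficients. By induction and Lemma \ref{L:Mom} with a constant majorant, $\|Y\|_p\le C$ for all $p$, uniformly in all parameters. The same bounds hold for the Picard iterates, which are smooth in $z$. Passing to the limit proves the claim.

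By \eqref{E:Mom} applied from time $r$,
\[
\|F_i(z)-P_{s-r}u_z(r)(x_i)\|_2\le Cs^{\beta/2}.
\]
For fixed $s$, Lemma \ref{L:Impulse} and \eqref{E:w} show that $P_{s-r}u_z(r)(x_i)$ tends in $L^2(\Omega)$ to the left side of \eqref{E:Psi} as $r,\eta'\to0$. So we can make $\E\|F-\Psi\|^2_{L^2(Q)}$ as small as we like, uniformly over \eqref{E:Near}, by choosing first $s$ and then $r,\eta'$ small. For $n=md+2$ and any $\theta>0$,
\[
\|\cdot\|_{C^1(Q)}\le\theta\|\cdot\|_{H^n(Q)}+C_\theta\|\cdot\|_{L^2(Q)} .
\]
In view of \eqref{E:Sob}, we can fix $s<t-t_0$, $r$ and $\eta'$ such that the event $\Omega_f=\{\|F-\Psi\|_{C^1(Q)}\le\eta\}$ has probability at least $1/2$ for every $f$ satisfying \eqref{E:Near}.

\medskip\noindent\textbf{Step 3.} Let $\calE_z=\exp(-W(h_z)-\frac12\|h_z\|_{L^2}^2)$. Choose $c'>0$ such that $\inf_{z\in Q}\calE_z\ge c'$ with probability at least $3/4$. Average the Cameron--Martin formula over $z\in Q$ and use \eqref{E:Cover} on $\Omega_f$. For Borel sets $A\subseteq B(\by,\eta)$ this gives
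\[
\PP\big((u^f(s,x_i))_{i\le d}\in A\big)=\frac1{|Q|}\,\E\int_Q\one_A(F(z))\calE_z\,\ud z\ge\frac{cc'}{4|Q|}\,|A| .
\]
The set of $f$ satisfying \eqref{E:Near} is open in $X_c$. It contains a mollification of $f_s$, which is $K$-valued. By \eqref{E:SuppX}, $u(t-s)$ belongs to it with positive probability. The Markov property now yields $\PP(\bu\in A)\ge c''|A|$ with $c''>0$. \qed

\section{Existence and smoothness of the joint density}\label{S:Reg}

\subsection{Proof of Theorem \ref{T:Reg}}\label{SS:Reg}

Choose $\psi\in C_c^\infty(\R^m;[0,1])$ equal to $1$ at the points $p_l$ of \eqref{E:Basis}, and put $A=\psi\,\sigma\sigma^\top$. The matrix $A(u(t,x))$ may be singular at every $x$, but its spatial averages are not.

\begin{lemma}\label{L:Avg}
Under \eqref{E:R}, there is $c>0$ such that $\E A(u(t,x))\ge cI$ for all $x$. Moreover, for $R\ge1$ and every measurable function $\phi$ with $|\phi|\le1$,
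\begin{equation}\label{E:LLN}
\Big\|\frac1R\int_R^{2R}\phi(x)\big[A(u(t,x))-\E A(u(t,x))\big]\ud x\Big\|_p\le C_pR^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\E[\xi_n\cdot A(u(t,a_n))\xi_n]\to0$ for some points $a_n$ and unit vectors $\xi_n$. Along a subsequence, $\xi_n\to\xi$ and the translates $\mu_n=\mu(a_n+\cdot)$ satisfy $\mu_n\rightsquigarrow\nu\in\calM$. Then $P_r\mu_n\to P_r\nu$ locally uniformly for every $r>0$. So $P_r\nu$ is $K$-valued and, by \eqref{E:R}, $P_s\nu$ takes a generating value. By Theorem \ref{T:Pos}(a), the support of $u^\nu(t,0)$ is $K$. But Lemma \ref{L:Cont} gives $\E[\xi\cdot A(u^\nu(t,0))\xi]=0$. Hence $\xi$ is orthogonal to the basis \eqref{E:Basis}, a contradiction.

Let $H$ be the random matrix in \eqref{E:LLN}. By \eqref{E:Du},
\[
\|D_{r,y}H\|_p\le C\,\Theta(r,y),\qquad\Theta(r,y)=\frac{J_\mu(r,y)}R\int_R^{2R}G(t-r,x-y)\ud x .
\]
Since $\mu\in\calM$, we have $\Theta(r,y)\le Cr^{-1/\alpha}/R$, and $\int\Theta(r,y)\ud y\le\sup_xJ_\mu(t,x)<\infty$. The Clark--Ocone formula and Burkholder's inequality give $\|H\|_p^2\le C\int_0^t\!\int\Theta^2\le C/R$.
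\end{proof}

We now study $\Sigma$, using only the noise at points $y\in[R,2R]$, where $R\ge2+2\max_i|x_i|$.

\medskip\noindent\textbf{Case I: $\alpha<2$.} Let $0<h\le\tau\le\min(1,t/2)$. By \eqref{E:Tail}, \eqref{E:Holder} and \eqref{E:Du},
\[
D^j_{t-h,y}u(t,x_i)=h\big[c_*(y-x_i)^{-1-\alpha}\sigma_j(u(t,y))+\calE_{ij}(h,y)\big],\qquad\|\calE_{ij}(h,y)\|_p\le C\tau^\kappa .
\]
Put $\zeta(y)=\sum_i(y-x_i)^{-1-\alpha}\xi_i$. Integrating $(a+b)^2\ge a^2/2-b^2$ over $(0,\tau)\times[R,2R]$, we get
\begin{equation}\label{E:Sigma}
\xi\cdot\Sigma\xi\ge\frac{\tau^3R}3\Big(\frac{c_*^2}2Q_R(\xi)-\calE|\xi|^2\Big),\qquad
Q_R(\xi)=\int_1^2\zeta(Rz)\cdot A(u(t,Rz))\,\zeta(Rz)\ud z,
\end{equation}
where $\calE\ge0$ does not depend on $\xi$ and $\|\calE\|_p\le C\tau^{2\kappa}$.

Let $\phi_k^R(z)$ be the divided difference of $a\mapsto(z-a)^{-1-\alpha}$ at the nodes $x_1/R,\dots,x_k/R$. Newton's interpolation formula gives
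\[
\zeta(Rz)=\sum_{k=1}^d\phi^R_k(z)\eta_k,\qquad\eta_k=R^{-\alpha-k}\sum_{i=1}^d\xi_i\prod_{l<k}(x_i-x_l).
\]
The map $\xi\mapsto\eta$ is triangular, and $|\eta|\ge cR^{-\alpha-d}|\xi|$. As $R\to\infty$, $\phi_k^R$ converges uniformly on $[1,2]$ to a positive multiple of $z^{-\alpha-k}$. These limits are linearly independent. So for large $R$, Lemma \ref{L:Avg} gives
\[
\E Q_R(\xi)\ge c\int_1^2|\zeta(Rz)|^2\ud z\ge c|\eta|^2 .
\]
By \eqref{E:LLN}, the coefficients of $Q_R-\E Q_R$, as a quadratic form in $\eta$, are $O(R^{-1/2})$ in $L^p(\Omega)$. Hence, outside an event of probability $C_pR^{-p/2}$,
\[
Q_R(\xi)\ge cR^{-2\alpha-2d}|\xi|^2\quad\text{for all }\xi .
\]
Choose $\tau$ by $\tau^{2\kappa}=R^{-2\alpha-2d-1}$. Then \eqref{E:Sigma} yields an exponent $b$, independent of $p$, such that the smallest eigenvalue of $\Sigma$ satisfies
\[
\PP\big(\lambda_{\min}(\Sigma)<R^{-b}\big)\le C_pR^{-p/2}\quad\text{for all large }R .
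\]
Thus $(\det\Sigma)^{-1}$ has all moments, and $\bu$ has a smooth density.

\medskip\noindent\textbf{Case II: $\alpha=2$.} For $k\le i$ and $y\in[R,2R]$, the ratio $G(h,x_k-y)/G(h,x_i-y)$ is at most $1$ and tends to $\one_{\{k=i\}}$ as $h\to0$. By \eqref{E:Holder} and \eqref{E:Du},
\[
\frac1\tau\int_0^\tau\!\!\int_R^{2R}\Big|\frac{D^j_{t-h,y}u(t,x_k)}{G(h,x_i-y)}-\one_{\{k=i\}}\sigma_j(u(t,y))\Big|\ud y\ud h\longrightarrow0
\]
in $L^1(\Omega)$ as $\tau\to0$. Along a subsequence, this holds almost surely for all $j$ and all $k\le i$.

On this event, suppose that $\Sigma\xi=0$ with $\xi\ne0$. Let $i$ be the largest index with $\xi_i\ne0$. Then $\sum_{k\le i}\xi_k\cdot D^ju(t,x_k)=0$ almost everywhere on $S$. Dividing by $G(h,x_i-y)$, we find that $\xi_i\cdot\sigma_j(u(t,y))=0$ on $[R,2R]$ for all $j$. So $\int_R^{2R}A(u(t,y))\ud y$ is singular. By Lemma \ref{L:Avg}, this has probability $O(1/R)$. Letting $R\to\infty$, we see that $\Sigma$ is almost surely invertible. Thus $\bu$ has a density.

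\medskip
In both cases the law of $\bu$ is absolutely continuous and carried by $K^d$. Condition \eqref{E:R} implies $t>t_0$, so Theorem \ref{T:Pos}(b) gives the equivalence with Lebesgue measure on $K^d$. A continuous density is positive on the interior of $K^d$ by the same theorem, and it vanishes on the closure of the complement of $K^d$. \qed

\subsection{Proof of Theorem \ref{T:IFF}}\label{SS:IFF}

Assume (a). By Lemma \ref{L:Gen}(4), the only invariant set is $\R^m$, and every point generates it. Thus $t_0=0$. Condition \eqref{E:R} holds because $P_s\mu$ is bounded. Theorems \ref{T:Pos} and \ref{T:Reg} give (b), (c), (d), and smoothness when $\alpha<2$.

Conversely, let $H$ be a proper invariant affine subspace. By Theorem \ref{T:Max}, a solution started from a constant in $H$ stays in $H$. So (b), (c) and (d) all fail. \qed

\begin{remark}\label{R:Unbounded}
For $\alpha=2$, condition (a) does not even imply that the density is locally bounded. Take $m=q=2$, $\mu=0$, $\sigma_1=(1,0)$ and $\sigma_2(y)=(0,\rho(y_1))$, where $\rho\in C_c^\infty(\R)$ is nonzero and vanishes on $[-1,1]$. An invariant affine subspace contains a horizontal line, and hence a point where $\sigma_2\ne0$. So (a) holds.

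The first component $u^1$ is a centered Gaussian field, stationary in $x$. By the Gaussian correlation inequality \cite{Roy}, the event that $|u^1|\le1$ on $[0,t]\times[-R,R]$ has probability at least $e^{-CR}$ for $R\ge1$. Given $W^1$, the variable $u^2(t,0)$ is centered Gaussian, and on this event its variance is at most $Ce^{-cR^2}$. Hence $u(t,0)$ belongs with probability at least $e^{-CR}/2$ to a rectangle $[-1,1]\times[-\epsilon_R,\epsilon_R]$ with $\epsilon_R\le Ce^{-cR^2/2}$. Letting $R\to\infty$ proves the assertion.
\end{remark}

\appendix
\section{Appendix: Proof of Lemma \ref{L:Approx}}

The It\^o isometry and \eqref{E:w} give
\begin{equation}\label{E:Iso}
\E\Big\|\int_0^sP_{s-r}\big[g(r)\,\ud W(r)\big]\Big\|_X^2\le C\int_0^s(s-r)^{-1/\alpha}\,\E\|g(r)\|_X^2\,\ud r .
\end{equation}
Convolution with $\varphi$ is a contraction of $L^2(\R)$, so the same bound holds for $\varphi*W$. Hence \eqref{E:aeps} has a unique solution in $C([0,T];L^2(\Omega;X))$. This convolution tends strongly to the identity as $\epsilon\to0$. Therefore $\int_0^sP_{s-r}[\sigma(a^0(r))\,\ud(\varphi*W-W)]$ tends to zero in $L^2(\Omega;X)$ for each $s$, and boundedly in $s$. The first assertion follows from \eqref{E:Iso} and the singular Gronwall lemma.

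Now fix $\epsilon$. For $s\in[k\tau,(k+1)\tau)$, let $U(s)$ be the solution driven by $c_0W$ and started from $U_k$, and let $U(T)=U_N$. With $n=\lfloor s/\tau\rfloor$,
\[
U(s)=P_sf+c_0\int_0^sP_{s-r}[\sigma(U(r))\ud W(r)]+\sum_{k<n}P_{s-(k+1)\tau}\big[c_1\sigma(b_k)\zeta_k+\tau B(\cdot,b_k)+e_k\big].
\]
Put $\Delta(s)=\sup_{r\le s}\E\|U(r)-a^\epsilon(r)\|_X^2$. The path $a^\epsilon$ has compact range in $L^2(\Omega;X)$. So, uniformly in $k$ and in $r\in[k\tau,(k+1)\tau]$,
\[
\E\,\Xi_\tau(U_k)^2+\E\|b_k-a^\epsilon(r)\|_X^2\le C\Delta(k\tau)+o(1).
\]

Split $e_k$ into its conditional mean and a martingale difference. By \eqref{E:Err}, the terms containing $e_k$ have a sum of squared norm at most $C\tau\sum_{k<n}\Delta(k\tau)+o(1)$ in $L^2(\Omega;X)$.

The operator $h\mapsto g\,(\varphi*h)$ from $L^2(\R)$ to $X$ has Hilbert--Schmidt norm $\epsilon^{-1/2}\|g\|_X$. Write the terms containing $\zeta_k$ and $B$ as integrals over $r\in[k\tau,(k+1)\tau]$. Replacing $b_k$ by $a^\epsilon(r)$ then costs an error of the same size as before. After this, replacing $P_{s-(k+1)\tau}$ by $P_{s-r}$ costs $o(1)$ by strong continuity, and so does adding the interval $[n\tau,s]$. We have arrived at the corresponding terms of the equation for $a^\epsilon$. Using \eqref{E:Iso} for the remaining term, we conclude that
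\[
\Delta(s)\le o(1)+C\int_0^s(s-r)^{-1/\alpha}\Delta(r)\ud r .
\]
Hence $\Delta(T)\to0$. \qed

\end{document}
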